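\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
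\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A short proof of localization for $\GL_2(\Qp)$]{A short proof of the localization theorem for smooth $p$-power torsion representations of $\GL_2(\Qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dotto, Emerton and Gee that attaches to the smooth $p$-power torsion representations of $\GL_2(\Qp)$ a stack on a chain of projective lines. The argument needs no $\Ext$ groups beyond degree one, and it works for every prime~$p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note gives a new proof of the main theorem of Dotto--Emerton--Gee~\cite{DEG}. It starts from the classification of irreducible mod~$p$ representations of $G=\GL_2(\Qp)$, and of their blocks over finite fields.

\subsection{Statement of results}\label{subsec:results}
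Let $p$ be any prime. Fix a finite extension of~$\Qp$, with ring of integers~$\cO$ and residue field~$\F$, and a continuous character $\zeta:\Qp^\times\to\cO^\times$. Let $A$ be a complete Noetherian local $\cO$-algebra, with maximal ideal~$\fm$, whose residue field~$k$ is an arbitrary extension of~$\F$. We study the Grothendieck category~$\cA$ of smooth $A[G]$-modules with central character~$\zeta$ in which every vector is killed by a power of~$\fm$.

The irreducible objects of~$\cA$ fall into blocks~$\fB_x$ indexed by the closed points of $X_k=X\otimes_\F k$, where $X$ is a chain of projective lines. We recall the definitions in Section~\ref{sec:prelim}. For $Y\subseteq X_k$ closed, an object belongs to the full subcategory~$\cA_Y$ if each of its irreducible subquotients is in~$\fB_x$ for some $x\in Y$. For $U=X_k\setminus Y$ open, $\cA_U$ is the Serre quotient $\cA/\cA_Y$.

\begin{thm}\label{thm:main}
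The categories $\cA_U$, with the quotient functors $\cA_U\to\cA_V$ for $V\subseteq U$, are a stack for the Zariski topology on~$X_k$.
\end{thm}

For $p\geq5$ this is \cite[Thm.~3.3.1]{DEG}, whose case $A=\cO$ is \cite[Thm.~1.1.1]{DEG}. The cases $p=2,3$ were anticipated in \cite[Rem.~1.5.2]{DEG}, and need no separate treatment here. We obtain the theorem formally from the following one.

\begin{thm}\label{thm:stable}
Each $\cA_Y$ is \emph{stable}, that is, closed under essential extensions in~$\cA$.
\end{thm}

\subsection{The relationship to earlier work}
The only previous proof of Theorem~\ref{thm:main} that we know is the one in~\cite{DEG}. It establishes an $\Ext$ vanishing in all degrees, by Dixmier's cardinality argument over an uncountable field. It then computes the localizations of compact inductions, shows that the right adjoints $\cA_U\to\cA$ are exact, and proves that \v{C}ech complexes are acyclic with the help of the Bruhat--Tits tree. In preparation it proves that $\cA$ is locally Noetherian, compares smooth and locally admissible $\Ext$ groups, and classifies irreducible representations and blocks over arbitrary fields, the latter by means of derived ordinary parts and derived Jacquet modules. We neither use nor reprove any of these results.

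Theorem~\ref{thm:stable} for $A=\cO$ and $p\geq 5$ is equivalent to \cite[Cor.~3.5.8]{DEG}, and for $p\geq5$ our Proposition~\ref{prop:torsion} is a case of \cite[Lem.~3.2.8]{DEG}. Both are deduced there from \v{C}ech acyclicity. We reverse the order.

The idea of putting stability first is due to Ardakov and Schneider. They show in~\cite{AS1} that the centres of the quotients by stable subcategories form a sheaf. In~\cite{AS2} they test stability on a Hecke module $\Ext^1(P,-)$, and so construct stable subcategories for $\SL_2(\Qp)$, $p\geq5$, using the calculations of Ollivier and Schneider on the pro-$p$ Iwahori $\Ext$-algebra. Our passage from Proposition~\ref{prop:torsion} to Theorem~\ref{thm:stable} is a variant of their criterion. It is also close to Pa\v{s}k\={u}nas's treatment of the locally admissible subcategory \cite[Prop.~5.16, Cor.~5.18]{Pa1}. The principle that commuting localizations glue is well known (see for example \cite{LV}), and we prove the version that we need. Our contribution is the direct proof of Proposition~\ref{prop:torsion}.

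\subsection{Method of proof}
Let $\tau$ be a Serre weight. The spectrum of its Hecke algebra $k[T]$ maps to~$X_k$. Stability comes down to showing that, for $\pi\in\cA_Y$, the $k[T]$-module $\Ext^1(\cInd_{KZ}^G\tau,\pi)$ is supported over~$Y$. We do this without computing it, using two observations.

Firstly, a compact induction embeds into a principal series representation over an algebraic closure of~$k(T)$. So it is enough to treat irreducible~$\pi$, provided that we allow large coefficient fields.

Secondly, an irreducible representation over an algebraically closed field either descends to a finite field or is a member of a one-parameter family of principal series. Over a finite field the assertion follows quickly from the list of blocks. The family of principal series is \emph{constant} as a representation of $\GL_2(\Zp)$. Its $\Ext^1$ groups therefore form a vector bundle, and the eigenvalues of~$T$ sweep out a curve. The assertion is a closed condition on this curve, so it can be checked at points over finite fields.

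\subsection{A guide to the paper}
Section~\ref{sec:prelim} states the results that we quote and defines~$\cA_Y$. Both theorems are proved in Section~\ref{sec:loc}, using the formal gluing statement proved in Appendix~\ref{sec:app}.

\subsection{Notation and conventions}
Let $K=\GL_2(\Zp)$, let $Z$ be the centre of~$G$, and let $B$ be the upper triangular subgroup. Let $c\in\F^\times$ be the reduction of~$\zeta(p)$. The character~$\omega$ of~$\Qp^\times$ is $x\mapsto x|x| \bmod p$, and $\nr_\lambda$ is the unramified character sending $p$ to~$\lambda$. For a field $L\supseteq\F$, let $\cA(L)$ be the category of smooth $L[G]$-modules with central character~$\zeta$. Thus $\cA(k)$ consists of the objects of~$\cA$ killed by~$\fm$. A \emph{constituent} is an irreducible subquotient.

A \emph{weight} is a representation $\sigma_{r,s}=\Sym^r\F^2\otimes\det^s$ of~$K$, with $0\leq r\leq p-1$ and $s\in\mathbf{Z}/(p-1)$, on which $K\cap Z$ acts by~$\zeta$. We extend it to~$KZ$ using~$\zeta$. For a weight~$\sigma$ we put $P_\sigma=\cInd_{KZ}^G\sigma$ and $P_{\sigma,L}=P_\sigma\otimes_\F L$. These carry the Hecke operator~$T$ of \cite[Prop.~8]{BL}, normalized as in~\cite{DEG}. For $\lambda\in L$ we put $\pi(\sigma,\lambda)=P_{\sigma,L}/(T-\lambda)$.

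\section{Preliminaries on smooth representations}\label{sec:prelim}

\subsection{Irreducible representations and blocks}
We quote two classification theorems.

\begin{thm}[Barthel--Livn\'e, Breuil]\label{thm:BLB}
Let $L\supseteq\F$ be algebraically closed, let $\sigma=\sigma_{r,s}$ be a weight, and let $\lambda\in L$.
\begin{enumerate}
\item $P_{\sigma,L}$ is free over $L[T]$, and each of its nonzero subrepresentations contains $hP_{\sigma,L}$ for some nonzero $h\in L[T]$.
\item $\pi(\sigma,\lambda)$ is admissible. It is irreducible unless $r\in\{0,p-1\}$ and $\lambda^2=c$, when it has length two, its constituents being a character and a twist of the Steinberg representation. If $\lambda\neq0$, it has the same semisimplification as
\[\Ind_B^G(\nr_{c/\lambda}\,\omega^s\otimes\nr_\lambda\,\omega^{r+s}).\]
\item If $\pi(\sigma,\lambda)$ and $\pi(\tau,\mu)$ share a constituent, then $\lambda=\mu$. If moreover $\tau\neq\sigma$, then either $\{\sigma,\tau\}=\{\sigma_{0,s},\sigma_{p-1,s}\}$, or $\lambda=0$ and $\tau=\sigma_{p-1-r,r+s}$.
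\end{enumerate}
\end{thm}

Freeness is \cite[Thm.~19]{BL}. The rest of~(1) follows from \cite[Prop.~18]{BL}, as in the proof of \cite[Prop.~32]{BL}: a nonzero subrepresentation meets the Iwahori eigenspace containing the highest weight vector $v\in\sigma$ in a subspace of finite codimension, so it contains some $h(T)v\neq0$. For (2) and~(3) see \cite[Thm.~30, Cor.~36]{BL} and, when $\lambda=0$, \cite{Br}. (One reduces to $c=1$ by a twist. Breuil works over~$\overline{\F}_p$, but an irreducible admissible representation over that field has only scalar endomorphisms, and so stays irreducible over~$L$.)

\begin{thm}[{Pa\v{s}k\={u}nas \cite[Cor.~1.2]{Pa2}}]\label{thm:blocks}
Let $L\supseteq\F$ be a finite field, and let $S,S'\in\cA(L)$ be absolutely irreducible, with $\Ext^1_{\cA(L)}(S',S)\neq0$. Then either $S\cong S'$, or there are smooth characters $\delta_1,\delta_2$ such that $S$ and~$S'$ are both constituents of
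\[\Ind_B^G(\delta_1\otimes\delta_2\omega^{-1})\oplus\Ind_B^G(\delta_2\otimes\delta_1\omega^{-1}).\]
\end{thm}

This holds for all~$p$. For odd~$p$ it goes back to computations of Breuil--Pa\v{s}k\={u}nas, Colmez, Emerton and Pa\v{s}k\={u}nas.

\subsection{The chain of projective lines}
Define an involution on the weights $\sigma=\sigma_{r,s}$ with $r\leq p-2$ by $\sigma^\co=\sigma_{p-3-r,\,r+s+1}$ if $r\leq p-3$, and $\sigma^\co=\sigma$ if $r=p-2$. Take one projective line over~$\F$ for each orbit, and map $\Spec\F[T]$ to it as follows:
\[
f_\sigma=T,\quad f_{\sigma^\co}=c/T\quad\text{if }\sigma\neq\sigma^\co;
\qquad\qquad f_\sigma=T+c/T\quad\text{if }\sigma=\sigma^\co.
\]
(In the first case, exchanging $\sigma$ and $\sigma^\co$ only changes the coordinate.) Put $f_{\sigma_{p-1,s}}=f_{\sigma_{0,s}}$. The projective curve~$X$ is obtained by gluing the lines transversally, identifying $f_{\sigma_{r,s}}(0)$ with $f_{\sigma_{p-1-r,r+s}}(0)$ for $1\leq r\leq p-2$. For $p\geq5$ these are the curve and the morphisms $f_\sigma:\Spec\F[T]\to X$ of \cite[\S\S2.5--2.6]{DEG}. For $p=3$ there are one or two lines, and for $p=2$ there is one. All that we use about~$X$ is that it is separated and of finite type, together with the next lemma.

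\begin{lemma}\label{lem:X}
We have $f_\sigma(\lambda)=f_\tau(\mu)$ in $X(L)$ in each of the following cases.
\begin{enumerate}
\item $L$ is algebraically closed, and $\pi(\sigma,\lambda)$ and $\pi(\tau,\mu)$ share a constituent.
\item $L$ is finite, and $\Ext^1_{\cA(L)}(S',S)\neq0$ for some absolutely irreducible constituents $S$ of $\pi(\sigma,\lambda)$ and $S'$ of $\pi(\tau,\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(1) is Theorem~\ref{thm:BLB}(3). For~(2), consider the two summands in Theorem~\ref{thm:blocks}. By Theorem~\ref{thm:BLB}(2), their constituents over~$\overline{L}$ are those of $\pi(\rho,a)$ and $\pi(\rho^\co,c/a)$, for some weight~$\rho$ and some $a\neq0$. Since $f_\rho(a)=f_{\rho^\co}(c/a)$, the claim follows from~(1).
\end{proof}

\subsection{The categories $\cA_Y$}
We also write $f_\sigma$ for the base change $\Spec k[T]\to X_k$. The following sets are the ones used to define~$\cA_Y$ in \cite[Prop.~2.6.3, Defn.~3.1.1]{DEG}. We will not need to know that they are blocks.

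\begin{defn}
For a closed point $x\in X_k$, the set $\fB_x$ consists of the constituents of the representations $P_{\sigma,k}/h$, where $\sigma$ is a weight and $(h)\subset k[T]$ is a maximal ideal that $f_\sigma$ sends to~$x$.
\end{defn}

The subcategory $\cA_Y$ defined in Section~\ref{subsec:results} is closed under subquotients and extensions. It is also closed under direct sums, because a constituent of a direct sum is cyclic and so is a constituent of a finite subsum. Thus $\cA_Y$ is localizing.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Every nonzero $\pi\in\cA$ receives a nonzero map from some $P_{\sigma,k}$.
\item Every nonzero subobject $N\subseteq P_{\sigma,k}$ contains $hP_{\sigma,k}\cong P_{\sigma,k}$ for some nonzero $h\in k[T]$, and $P_{\sigma,k}/N$ has finite length.
\item Every irreducible object of~$\cA$ lies in exactly one~$\fB_x$.
\end{enumerate}
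\end{lemma}
\begin{proof}
(1) The smooth $K$-representation $\pi[\fm]\neq0$ contains some $\sigma\otimes_\F k$. Apply Frobenius reciprocity.

(2) Every nonzero element of $\kbar[T]$ divides a nonzero element of~$k[T]$. So both assertions descend from~$\kbar$, where they follow from Theorem~\ref{thm:BLB}.

(3) As $P_{\sigma,k}$ is reducible, (1) and~(2) show that an irreducible object~$S$ is a quotient of some $P_{\sigma,k}/h$ with $h\neq0$. Factoring~$h$, we see that $S$ lies in some~$\fB_x$. If $S\in\fB_x$, then every constituent of $S\otimes_k\kbar$ occurs in some $\pi(\sigma,\lambda)$ with $f_\sigma(\lambda)\in X(\kbar)$ lying over~$x$. By Lemma~\ref{lem:X}(1), this determines~$x$.
\end{proof}

Given a closed subset $Y\subseteq X_k$ and a weight~$\tau$, we choose $g_\tau\in k[T]$ with zero locus $f_\tau^{-1}(Y)$. In particular $g_\tau=0$ if $f_\tau$ has image in~$Y$.

\begin{lemma}\label{lem:hom}
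Let $\psi:P_{\tau,k}\to\pi$ be a morphism in~$\cA$.
\begin{enumerate}
\item If $\psi\circ g_\tau^n=0$ for some $n\geq1$, then the image of~$\psi$ lies in~$\cA_Y$.
\item If $\pi$ has an essential subobject lying in~$\cA_Y$ (for example, if $\pi\in\cA_Y$), then $\psi\circ g_\tau^n=0$ for some $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $P=P_{\tau,k}$ and $g=g_\tau$.

(1) We must show that $P/g^n\in\cA_Y$. For $g\neq0$ this is clear on factoring~$g$. If $g=0$, then likewise $P/h\in\cA_Y$ for all $h\neq0$. By Lemma~\ref{lem:basic}(2), $P$ has no irreducible subobject, and hence each of its constituents is a constituent of such a~$P/h$.

(2) We may assume that $g\neq0$. If $h\neq0$ is prime to~$g$, then no nonzero subquotient of~$P/h$ lies in~$\cA_Y$, by Lemma~\ref{lem:basic}(3). Taking $h$ nonconstant shows that $P\notin\cA_Y$. So no nonzero subobject of~$P$ lies in~$\cA_Y$, by Lemma~\ref{lem:basic}(2).

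On the other hand, every nonzero subobject of~$\pi$ has a nonzero subobject in~$\cA_Y$. Hence $\psi$ is not injective, and Lemma~\ref{lem:basic}(2) gives $\psi\circ g^nh=0$ for some $n\geq1$ and some $h\neq0$ prime to~$g$. The image of $\psi\circ g^n$ is then both a quotient of~$P/h$ and a subobject of~$\pi$, so it is zero.
\end{proof}

\section{Localization of smooth representations}\label{sec:loc}

\subsection{Hecke eigenvalues on $\Ext^1$}
For a weight~$\tau$ and $\pi\in\cA(\F)$, put
\[H^i_\tau(\pi)=\Ext^i_{\cA(\F)}(P_\tau,\pi)\qquad(i=0,1),\]
with $T$ acting through the first variable. If a commutative $\F$-algebra~$R$ acts on~$\pi$, this is an $R[T]$-module. An adjunction between exact functors extends to $\Ext$ groups, and we use this twice. Extension of scalars gives $H^i_\tau(\pi)=\Ext^i_{\cA(L)}(P_{\tau,L},\pi)$ as $L[T]$-modules, for $\pi\in\cA(L)$. The functor $V\mapsto\cInd_{KZ}^G(V\otimes\tau)$, on smooth representations of the compact group $\Kbar=KZ/Z$, gives
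\begin{equation}\label{eqn:coh}
H^i_\tau(\pi)=H^i\bigl(\Kbar,\Hom_\F(\tau,\pi)\bigr).
\end{equation}
In particular $H^i_\tau$ commutes with filtered colimits, and so with extension of scalars.

We use~\eqref{eqn:coh} to define $H^i_\tau(W)$ for any smooth $\F[KZ]$-module~$W$ with central character~$\zeta$. If $W$ is admissible, then $H^1_\tau(W)$ is finite. Indeed, $\Hom_\F(\tau,W)$ embeds in the acyclic module $C^\infty(\Kbar,\F)^n$ for some~$n$, and the cokernel is admissible because $\F[[\Kbar]]$ is Noetherian \cite[V.2.2.4]{La}.

\begin{prop}\label{prop:eigen}
Let $L\supseteq\F$ be algebraically closed, let $\lambda\in L$, and let $S\in\cA(L)$ be a constituent of $\pi(\sigma,\lambda)$. Then $H^1_\tau(S)$ is finite-dimensional over~$L$, and every eigenvalue~$\mu$ of~$T$ on it satisfies $f_\tau(\mu)=f_\sigma(\lambda)$.
\end{prop}
\begin{proof}
Suppose first that $\lambda$ is algebraic over~$\F$. By Theorem~\ref{thm:BLB}(2), $S=S_0\otimes_{L_0}L$ for an admissible representation~$S_0$ over a finite field $L_0\supseteq\F(\lambda)$. So $H^1_\tau(S)=H^1_\tau(S_0)\otimes_{L_0}L$ is finite-dimensional, and $\mu$ is algebraic over~$\F$. Enlarge~$L_0$ so that it contains~$\mu$, and so that the constituents of $P_{\sigma,L_0}/(T-\lambda)$ and of $Q=P_{\tau,L_0}/(T-\mu)$ are absolutely irreducible. Since $T-\mu$ is injective on~$P_{\tau,L_0}$, there is an exact sequence
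\[\Ext^1_{\cA(L_0)}(Q,S_0)\longrightarrow H^1_\tau(S_0)\xrightarrow{\,T-\mu\,}H^1_\tau(S_0).\]
Its first term is therefore nonzero. Hence $\Ext^1_{\cA(L_0)}(S',S_0)\neq0$ for some constituent $S'$ of~$Q$, and Lemma~\ref{lem:X}(2) applies.

Now suppose that $\lambda$ is transcendental, so that $S=\pi(\sigma,\lambda)$. Write $\sigma=\sigma_{r,s}$, and consider the following smooth induction of an $R^\times$-valued character:
\[R=\F\Bigl[t,\frac{1}{t(t^2-c)}\Bigr],\qquad \Pi=\Ind_B^G(\nr_{c/t}\,\omega^s\otimes\nr_t\,\omega^{r+s}).\]
Since $G=BK$, we have $\Pi|_{KZ}=W\otimes_\F R$, where $W=\Ind_{B\cap K}^K(\omega^s\otimes\omega^{r+s})$ is admissible over~$\F$. Thus $H^1_\tau(\Pi)=H^1_\tau(W)\otimes_\F R$ is a free $R$-module of finite rank. Let $C\subseteq\Spec R[T]$ be the zero locus of the characteristic polynomial of~$T$ on this module.

Let $R\to L'$, $t\mapsto a$, be an $\F$-algebra map to an algebraically closed field. Then $\Pi\otimes_RL'\cong\pi(\sigma,a)$ is irreducible, by Theorem~\ref{thm:BLB}(2). The natural map
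\[H^1_\tau(\Pi)\otimes_RL'\longrightarrow H^1_\tau(\Pi\otimes_RL')\]
commutes with~$T$ by functoriality. It is bijective, because both sides are $H^1_\tau(W)\otimes_\F L'$. So $C(L')$ is the set of pairs $(a,b)$ such that $a(a^2-c)\neq0$ and $b$ is an eigenvalue of~$T$ on $H^1_\tau(\pi(\sigma,a))$.

As $X$ is separated, the condition $f_\sigma(a)=f_\tau(b)$ defines a closed subscheme of~$C$. By the algebraic case it contains every $\overline{\F}$-point. By the Nullstellensatz it contains~$C_{\mathrm{red}}$, and hence the point $(\lambda,\mu)\in C(L)$.
\end{proof}

\subsection{Stability}
Fix a closed subset $Y\subseteq X_k$.

\begin{prop}\label{prop:torsion}
If $\pi\in\cA_Y$ is killed by~$\fm$, and $\tau$ is a weight, then every element of $H^1_\tau(\pi)$ is killed by a power of~$g_\tau$.
\end{prop}
\begin{proof}
Call an object of~$\cA(k)$ \emph{good} if its $H^1_\tau$ is $g_\tau$-power torsion. Good objects are closed under extensions and filtered unions. By Zorn's lemma $\pi$ has a maximal good subobject, and the quotient has no nonzero good subobject. So it suffices to find a nonzero good subobject of~$\pi$ whenever $\pi\neq0$.

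By Lemma~\ref{lem:basic}, $\pi$ has a subobject~$\pi_0$ that is either irreducible or of the form~$P_{\sigma,k}$. Let $L$ be an algebraic closure of~$k(T)$. We claim that $\pi_0$ embeds in a quotient~$S$ of $\pi_0\otimes_kL$ which is a constituent of some $\pi(\sigma,\lambda)$, with $\lambda\in L$ and $g_\sigma(\lambda)=0$.
\begin{itemize}
\item If $\pi_0$ is irreducible, it is a constituent of some $P_{\sigma,k}/h$ with $h$ irreducible and dividing~$g_\sigma$. Let $S$ be any irreducible quotient of the finite length representation $\pi_0\otimes_kL$. It is a constituent of $\pi(\sigma,\lambda)$ for a root~$\lambda$ of~$h$. The map $\pi_0\to S$ is nonzero, hence injective.
\item If $\pi_0=P_{\sigma,k}$, then $g_\sigma=0$, by Lemma~\ref{lem:hom}(2) applied to the identity map. Let $\lambda\in L$ be the image of~$T$, and let $S=P_{\sigma,k}\otimes_{k[T]}L=\pi(\sigma,\lambda)$. This is irreducible, and it contains $P_{\sigma,k}$, which is torsion-free over~$k[T]$.
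\end{itemize}

The $L$-point $f_\sigma(\lambda)$ of~$X_k$ lies over~$Y$. By Proposition~\ref{prop:eigen}, every eigenvalue of~$T$ on the finite-dimensional $L$-vector space $H^1_\tau(S)$ is therefore a zero of~$g_\tau$. So $S$ is good. As an object of~$\cA(k)$, it is a quotient of a direct sum of copies of~$\pi_0$, and hence lies in~$\cA_Y$. Lemma~\ref{lem:hom}(2) and the exact sequence
\[H^0_\tau(S/\pi_0)\longrightarrow H^1_\tau(\pi_0)\longrightarrow H^1_\tau(S)\]
now show that $\pi_0$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $M\in\cA$, let $\pi$ be its largest subobject in~$\cA_Y$, and assume that $\pi$ is essential in~$M$. We must show that $M\in\cA_Y$.

Suppose first that $\fm M=0$. For each weight~$\tau$ there is an exact sequence
\[H^0_\tau(M)\longrightarrow H^0_\tau(M/\pi)\longrightarrow H^1_\tau(\pi).\]
The outer terms are $g_\tau$-power torsion, by Lemma~\ref{lem:hom}(2) and Proposition~\ref{prop:torsion}, and hence so is the middle term. But $M/\pi$ has no nonzero subobject in~$\cA_Y$, so the middle term vanishes by Lemma~\ref{lem:hom}(1). Lemma~\ref{lem:basic}(1) gives $M/\pi=0$.

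In general $\pi[\fm]$ is essential in~$M[\fm]$, so $M[\fm]\in\cA_Y$. Multiplication by generators $a_1,\dots,a_d$ of~$\fm$ embeds $M[\fm^{n+1}]/M[\fm]$ in $M[\fm^n]^{\oplus d}$. By induction every $M[\fm^n]$ lies in~$\cA_Y$, and so does their union~$M$.
\end{proof}

\subsection{The stack property}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the hypotheses of Proposition~\ref{prop:glue}. Condition~(a) follows from Lemma~\ref{lem:basic}(3), and (c) is Theorem~\ref{thm:stable}. For~(b), let $\pi\in\cA_{Y\cup Y'}$ be nonzero, and choose a nonzero map $\psi:P_{\tau,k}\to\pi$. Let $g,g'$ be the polynomials~$g_\tau$ for $Y,Y'$. By Lemma~\ref{lem:hom}(2), $\psi\circ(gg')^n=0$ for some~$n$. Now apply Lemma~\ref{lem:hom}(1). If $\psi\circ g^n=0$, the image of~$\psi$ lies in~$\cA_Y$. Otherwise the image of $\psi\circ g^n$ is nonzero and lies in~$\cA_{Y'}$.
\end{proof}

\appendix
\section{Category-theoretic gluing}\label{sec:app}

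\subsection{Local objects}
In this appendix $\cA$ is any Grothendieck category and $X$ is any Noetherian space. We suppose given an inclusion-preserving assignment $Y\mapsto\cA_Y$ of localizing subcategories to closed subsets, and we put $\cA_U=\cA/\cA_Y$ for $U=X\setminus Y$.

An object~$\pi$ is \emph{$U$-local} if $\Hom(N,\pi)=\Ext^1(N,\pi)=0$ for all $N\in\cA_Y$. A \emph{$U$-localization} is a morphism to a $U$-local object whose kernel and cokernel lie in~$\cA_Y$. We use the following facts from \cite[III.2]{Ga}. Every $\pi$ has a $U$-localization $\pi\to\pi_U$. Any $U$-localization is universal among maps to $U$-local objects, and so is unique. The functor $\pi\mapsto\pi_U$ is left exact. The $U$-local objects are closed under kernels and finite products, and they form a category equivalent to~$\cA_U$. For $V\subseteq U$, a $V$-local object is $U$-local, and the quotient functor $\cA_U\to\cA_V$ corresponds to $\pi\mapsto\pi_V$.

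\subsection{Gluing stable localizations}
\begin{prop}\label{prop:glue}
Suppose that, for all closed $Y,Y'\subseteq X$:
\begin{enumerate}
\item[(a)] $\cA_{Y\cap Y'}=\cA_Y\cap\cA_{Y'}$, and $\cA_Y=\cA$ if $Y=X$;
\item[(b)] each nonzero object of $\cA_{Y\cup Y'}$ has a nonzero subobject in $\cA_Y$ or in~$\cA_{Y'}$;
\item[(c)] $\cA_Y$ is stable.
\end{enumerate}
Then $U\mapsto\cA_U$ is a stack on~$X$.
\end{prop}
\begin{proof}
Let $U,V$ be open, with complements $Y,Y'$. We first show that
\begin{equation}\label{eqn:compose}
\pi\to(\pi_U)_V\ \text{ is a $(U\cap V)$-localization, for every $\pi\in\cA$.}
\end{equation}
Its kernel and cokernel lie in $\cA_{Y\cup Y'}$, so we need only see that $(\pi_U)_V$ is $(U\cap V)$-local. As $\pi$ is the kernel of a map between injectives, left exactness reduces us to the case of injective~$\pi$. By~(c), the largest subobject of~$\pi$ in~$\cA_Y$ equals its injective envelope in~$\pi$, so it is a direct summand. A complement is injective and has no nonzero subobject in~$\cA_Y$, so it is $U$-local, and is therefore~$\pi_U$. In the same way $(\pi_U)_V$ is a direct summand of~$\pi_U$. It is thus injective, with no nonzero subobject in $\cA_Y$ or~$\cA_{Y'}$. By~(b) it is $(U\cap V)$-local.

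We now verify descent, in its formulation by sieves \cite[\S4.1]{Vi}. Let $\cS$ be a covering sieve of an open set~$U$, that is, a family of open sets with union~$U$ which is closed under passing to open subsets. By the universal property of localizations, a descent datum on~$\cS$ is the same as an $\cA$-valued presheaf~$F$ on~$\cS$ such that $F(V)\to F(V')$ is a $V'$-localization for all $V'\subseteq V$ in~$\cS$. Write $\cD(\cS)$ for the category of these. If $\cS_U$ is the sieve of all open subsets of~$U$, then $\cD(\cS_U)\simeq\cA_U$ via $F\mapsto F(U)$. So we must show that restriction $\cD(\cS_U)\to\cD(\cS)$ is an equivalence.

Choose finitely many $U_1,\dots,U_n\in\cS$ covering~$U$. For $F\in\cD(\cS)$ and any open $V\subseteq U$, put
\[\check F(V)=\ker\Bigl(\prod_iF(U_i\cap V)\longrightarrow\prod_{i,j}F(U_i\cap U_j\cap V)\Bigr),\]
where the map is the difference of the two restrictions. By~\eqref{eqn:compose}, $F(W)\to F(W\cap V')$ is a $V'$-localization for every $W\in\cS$ and every open~$V'$. Left exactness then shows that $\check F(V)\to\check F(V')$ is a $V'$-localization for $V'\subseteq V$. Thus $\check F\in\cD(\cS_U)$.

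We claim that the natural map $F(V)\to\check F(V)$ is an isomorphism for $V\in\cS$. If $V$ is contained in some~$U_m$, this holds for any presheaf, an inverse being the projection to the $m$th factor. In general, it follows that the map becomes an isomorphism on localizing to each $U_m\cap V$. By~(a), its kernel and cokernel lie in $\cA_{X\setminus V}$. Its source and target are $V$-local, so it is an isomorphism.

The claim applies both to~$\cS$ and to~$\cS_U$, with the same $U_1,\dots,U_n$. Hence $F\mapsto\check F$ is quasi-inverse to restriction.
\end{proof}

\end{document}
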